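\documentclass[12pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title[Positive currents on quotients of flag domains]
{A Short Proof of the Vanishing of Positive Currents on
Quotients of Non-Classical Flag Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D=G_\R/V$ be a non-classical flag domain of a simple group, and
let $\Gamma$ be a lattice in $G_\R$. Liu and Shen showed that
$\Gamma\backslash D$ has no K\"ahler current and, if it is smooth, no
nonzero closed positive $(1,1)$-current. We give a short
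self-contained proof. One integration by parts shows that a
$\Gamma$-invariant closed positive current vanishes in the directions
of any two noncompact positive roots whose sum is a root. These
directions and their conjugates generate the Lie algebra, so the
current is zero. No invariant form is constructed, and the
Green--Griffiths--Kerr conjecture on weights is not used.
The proof also applies to some quotients of infinite volume.
\end{abstract}

\maketitle
\tableofcontents
\parskip=4pt
\setcounter{section}{-1}

\section{Introduction}

Let $G_\R$ be a connected noncompact simple Lie group with a compact
Cartan subgroup $H$, and let $D=G_\R/V$ be a flag domain. Thus $V$ is
compact, it is the centralizer of a subtorus of $H$, and $D$ is an
open $G_\R$-orbit in a flag variety $G_\C/B$. Write $K$ for the
maximal compact subgroup containing $V$. The domain is
\emph{non-classical} if there is no invariant Hermitian symmetric
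structure on $G_\R/K$ for which the projection
$$
p:D\longrightarrow G_\R/K
$$
is holomorphic. A \emph{lattice} is a discrete subgroup of finite
covolume; torsion and noncompact quotients are allowed.

Our purpose is to give a short proof of the following theorem of Liu
and Shen \cite[Theorem~0.1]{LS}.

\begin{theorem}[Theorem~\ref{main}]\label{intro main}
Suppose that $D$ is non-classical, and let $X=\Gamma\backslash D$ be
its quotient by a lattice $\Gamma\subset G_\R$.
\begin{enumerate}
\item[(i)] There is no K\"ahler current on $X$.
\item[(ii)] If $X$ is smooth, then the only closed positive
$(1,1)$-current on $X$ is zero.
\end{enumerate}
\end{theorem}

As in \cite{LS}, closed positive $(1,1)$-currents on a singular space
are required to have local plurisubharmonic potentials. A
\emph{K\"ahler current} is one that locally dominates a positive
multiple of a Hermitian form.

K\"ahler metrics on compact torsion-free quotients had been excluded
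by Carlson and Toledo \cite{CT}. Algebraic structures on quotients by
infinite finitely generated discrete subgroups of the adjoint group
had been excluded by Griffiths, Robles and Toledo \cite{GRT}.
Liu and Shen prove Theorem~\ref{intro main} by averaging the current
over $\Gamma\backslash G_\R$. They first settle a conjecture of Green,
Griffiths and Kerr on weights \cite[p.~78]{GGK}, by a case analysis
of sums and differences of roots \cite[Appendix~A]{LS}. Together with
a description of the invariant closed forms, this shows that the
average vanishes if it exists. They then prove that it exists by
integrating over compact cycles, deforming the cycles, and running an
induction on the height of a root \cite[Proposition~4.4]{LS}.

We show directly that the current vanishes. The weight conjecture, the
description of invariant forms, the convergence of the average, the
deformation of cycles and the induction are all unnecessary. What
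remains is one analytic and one algebraic ingredient.

The analytic ingredient is a sign. Let $\tau$ be $-\sqrt{-1}$ times
the pullback of the current to $\Gamma\backslash G_\R$. Let $x,y$ be
root vectors of noncompact positive roots, with $z=[x,y]\neq0$.
After scaling $x$ and $y$, closedness gives
\begin{equation}\label{intro identity}
\tau(x,\bar x)+\tau(y,\bar y)+\tau(z,\bar z)
=x\,\tau(y,\bar z)-y\,\tau(x,\bar z).
\end{equation}
All three terms on the left are nonnegative. The right side is a
divergence, and both of its terms involve $z$. Since $z$ is tangent to
a compact curve, $\tau(z,\bar z)$ has finite mass, and a cutoff
argument gives $\tau(x,\bar x)=0$.

The algebraic ingredient is that such vectors $x$ and their conjugates
generate the whole Lie algebra (Lemma~\ref{roots}). This follows from
the uniqueness of the highest root. As the kernel of a closed
$2$-form is closed under brackets, we get $\tau=0$.

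Several of our tools come from the proof of
\cite[Proposition~4.4]{LS}: the coefficient measures on
$\Gamma\backslash G_\R$, the use of compact cycles to bound their
mass, and the closedness identity on three root vectors, tested
against a cutoff. There one takes absolute values in the identity, and
finiteness passes from two roots to their sum. The new point is to keep
the signs and argue in the opposite direction: finiteness for the sum
forces \emph{vanishing} for two noncompact summands. For invariant
forms the right side of \eqref{intro identity} is zero, and the sign
is the one used in \cite[Lemma~A.1]{LS}. The cutoff estimate is of the
Caccioppoli type familiar from Yau's Liouville theorems \cite{Yau}.
The grading we use, and the statement of Lemma~\ref{roots}(ii), occur
in \cite[Section~3]{GRT}, where the proof constructs an ideal. We
replace that construction by the standard highest weight argument for
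the center of the nilradical of a parabolic subalgebra.

Section~\ref{sec roots} contains the notation and the algebraic lemma,
Section~\ref{sec estimate} the estimate, and Section~\ref{sec vanishing}
the proof of Theorem~\ref{intro main}. No result of \cite{CT},
\cite{GRT} or \cite{LS} is assumed. Section~\ref{sec further}, which
is not needed for the theorem, recovers the weight conjecture and
treats semisimple groups and some quotients of infinite volume.

\section{Flag domains and roots of degree one}\label{sec roots}

Let $\mf h\subset\mf v\subset\mf k\subset\mf g$ be the complexified
Lie algebras of $H\subset V\subset K\subset G_\R$, and let
$\mf g=\mf k\oplus\mf p$ be the Cartan decomposition. A bar denotes
conjugation with respect to the Lie algebra of $G_\R$. The Killing
form satisfies
\begin{equation}\label{Killing}
B_{\mf g}(u,\bar u)<0\quad(0\ne u\in\mf k),\qquad
B_{\mf g}(u,\bar u)>0\quad(0\ne u\in\mf p).
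\end{equation}
Let $\Delta$ be the set of roots of $\mf h$. A root $\delta$ is
\emph{compact} or \emph{noncompact} according as its root space
$\mf g_\delta$ lies in $\mf k$ or in $\mf p$. Since $H$ is compact,
$\overline{\mf g_\delta}=\mf g_{-\delta}$. Every ideal of $\mf g$ is
generated by pairs of opposite root spaces and is therefore stable
under conjugation. Hence $\mf g$ is simple.

The complex structure of $D$ is given by a positive system
$\Delta_+$. Namely,
$$
\mf g=\mf n\oplus\mf v\oplus\bar{\mf n},\qquad
\mathrm T^{1,0}D=G_\R\times_V\mf n,
$$
where the subalgebra $\mf n$ is the sum of the positive root spaces
not contained in $\mf v$.

Define the \emph{degree} of a root to be the sum of its coefficients
on the noncompact simple roots. This gives a grading
$\mf g=\bigoplus_j\mf g^j$ with $\mf h\subset\mf g^0$ and
$\overline{\mf g^j}=\mf g^{-j}$. The root vectors of the simple roots
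and their negatives lie in $\mf g^{-1}\oplus\mf g^0\oplus\mf g^1$ and
generate $\mf g$. The Cartan involution acts by $(-1)^j$ on the
generators of degree $j$, and hence on all of $\mf g^j$. Thus $\mf k$
is the even part of the grading and $\mf p$ is the odd part. In
particular, $0\neq\mf g^1\subset\mf n\cap\mf p$.

\begin{lemma}\label{roots}
Suppose that $D$ is non-classical.
\begin{enumerate}
\item[(i)] The subspaces $\mf g^1$ and $\mf g^{-1}$ generate $\mf g$.
\item[(ii)] For every root $\beta$ of degree one there is a root
$\gamma$ of degree one such that $\beta+\gamma\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subalgebra generated by $\mf g^1$ and $\mf g^{-1}$ is normalized
by $\mf g^{-1}$, $\mf g^0$ and $\mf g^1$. It is therefore a nonzero
ideal, which proves (i).

If (ii) fails, then
$\mf c=\{u\in\mf g^1:[u,\mf g^1]=0\}$ is nonzero. By the Jacobi
identity $\mf c$ is stable under $\mf g^0$, so it is a sum of root
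spaces. Take a root vector $u\in\mf c$ of maximal height. The compact
simple root vectors annihilate $u$ by maximality, and the noncompact
ones by the definition of $\mf c$. Since $\mf g$ is simple, $u$
belongs to the highest root. So no root has degree greater than one.

It follows that $\mf k=\mf g^0$, and that
$\mf p=\mf g^1\oplus\mf g^{-1}$ is a sum of two conjugate abelian
$\mf k$-submodules. This makes $G_\R/K$ Hermitian symmetric, with
holomorphic tangent space $\mf g^1$. As $dp$ maps $\mf n$ onto
$\mf n\cap\mf p=\mf g^1$, the map $p$ is holomorphic, contrary to the
hypothesis.
\end{proof}

\section{An integral estimate for positive currents}\label{sec estimate}

Let $T$ be a closed positive $(1,1)$-current on $D$, and pull it back
by the submersion $\pi:G_\R\to D$. Regard elements of $\mf g$ as left
invariant complex vector fields, and put
$$
\tau(u,v)=-\sqrt{-1}\,(\pi^*T)(u,v),\qquad u,v\in\mf g.
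$$
These are distributions on $G_\R$. The current $T$ is smooth, or zero,
as soon as all of them are. The type, the positivity and the
closedness of $T$ give, respectively,
\begin{gather}
\tau(u,v)=0\qquad(u\in\mf n,\ v\in\mf n\oplus\mf v),\label{type}\\
\sum_{i,j}f_i\bar f_j\,\tau(u_i,\bar u_j)\geq0
\qquad(u_i\in\mf n,\ f_i\in C^\infty(G_\R)),\label{positive}\\
\sum_{\mathrm{cyclic}}\tau([u,v],w)=\sum_{\mathrm{cyclic}}u\,\tau(v,w)
\qquad(u,v,w\in\mf g).\label{closed}
\end{gather}
For smooth $T$ the first two formulas are immediate, and the third is
the usual formula for the exterior derivative. In general, consider
\begin{equation}\label{smoothing}
T_\psi=\int_{G_\R}\psi(a)\,a^*T\,da,
\qquad 0\leq\psi\in C_c^\infty(G_\R).
\end{equation}
This is again a closed positive $(1,1)$-current. Its coefficients are
the left convolutions of the $\tau(u,v)$ with $\psi$. They are smooth,
and they tend to $\tau(u,v)$ as $\psi$ runs through an approximate
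identity. Hence \eqref{type}--\eqref{closed} hold for every $T$.

For the rest of this section, assume that $T$ is invariant under a
discrete subgroup $\Gamma\subset G_\R$. The left invariant fields and
the distributions $\tau(u,v)$ descend to $Y=\Gamma\backslash G_\R$,
which is a manifold whether or not $\Gamma$ has torsion. The Haar
measure $\mu$ on $Y$ is right invariant, so these fields have zero
divergence. We write the pairing of a distribution with a test
function as an integral against $\mu$. By \eqref{positive},
$$
\nu_u=\tau(u,\bar u)\,\mu\qquad(u\in\mf n)
$$
is a positive Radon measure on $Y$, and
$$
\langle f_1u_1,f_2u_2\rangle
=\int_Yf_1\bar f_2\,\tau(u_1,\bar u_2)\,d\mu
$$
defines a positive semidefinite Hermitian form on
$C_c^\infty(Y)\otimes\mf n$. In particular, this form satisfies the
Cauchy--Schwarz inequality, and $\|fu\|^2=\int_Y|f|^2\,d\nu_u$.

\begin{lemma}\label{mass}
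Let $z\in\mf n$ be a root vector of a compact root. There is a finite
constant $c$ such that
$$
\int_Yf\,d\nu_z=c\int_Yf\,d\mu
$$
for every right $K$-invariant continuous function $f\geq0$ on $Y$.
In particular, $\nu_z(Y)$ is finite if $\Gamma$ is a lattice.
\end{lemma}

\begin{proof}
The vectors $z,\bar z,[z,\bar z]$ span the complexified Lie algebra of
a compact subgroup $S\subset K$ isomorphic to $SU(2)$ or $SO(3)$. Let
$o=eV$. The orbit $C=S\cdot o$ is a compact complex curve, because its
complexified tangent space at $o$ is spanned by $z$ and $\bar z$.
Average $\tau(z,\bar z)$ over right translations by $S$:
$$
F(g)=\int_S\tau(z,\bar z)(gs)\,ds.
$$
If $T$ is smooth, then $g^*T|_C$ is the product of the function
$so\mapsto\tau(z,\bar z)(gs)$ with a fixed $S$-invariant area form.
So $F(g)$ is a fixed multiple of $\int_Cg^*T$. By Stokes' theorem it
does not depend on $g$, since $T$ is closed and $G_\R$ is connected.
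This argument does not use $\Gamma$-invariance. It therefore applies
to the forms \eqref{smoothing}, and in the limit the distribution $F$
is a constant $c$ for every $T$. Thus the average of the right
$S$-translates of $\nu_z$ is $c\mu$. Integrating $f$ against this
equality of measures proves the lemma.
\end{proof}

\begin{proposition}\label{estimate}
Let $\beta,\gamma$ be noncompact positive roots whose sum is a root.
There are nonzero vectors $x\in\mf g_\beta$ and $y\in\mf g_\gamma$
such that, with $z=[x,y]$,
\begin{equation}\label{Caccioppoli}
\int_Y\chi^2\,d\nu_x\leq4\int_Y\bigl(|x\chi|^2+|y\chi|^2\bigr)\,d\nu_z
\end{equation}
for every real function $\chi\in C_c^\infty(Y)$.
\end{proposition}

\begin{proof}
Start with any nonzero $x\in\mf g_\beta$ and $y\in\mf g_\gamma$. They
lie in $\mf n\cap\mf p$, and $z$ is a nonzero root vector in
$\mf n\cap\mf k$. Comparing weights, we have $[y,\bar z]=a\bar x$ and
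$[\bar z,x]=b\bar y$ for some scalars $a,b$. Since the Killing form is
invariant,
$$
B_{\mf g}(z,\bar z)=a\,B_{\mf g}(x,\bar x)=b\,B_{\mf g}(y,\bar y).
$$
By \eqref{Killing}, both $a$ and $b$ are negative. After replacing $x$
by $|b|^{-1/2}x$ and $y$ by $|a|^{-1/2}y$, we have
$$
[x,y]=z,\qquad[y,\bar z]=-\bar x,\qquad[\bar z,x]=-\bar y.
$$
Apply \eqref{closed} to $x,y,\bar z$. As $\tau(x,y)=0$ by
\eqref{type}, the result is
$$
\tau(z,\bar z)+\tau(x,\bar x)+\tau(y,\bar y)
=x\,\tau(y,\bar z)-y\,\tau(x,\bar z).
$$
Pairing with $\chi^2$ and integrating by parts, we find
$$
\|\chi z\|^2+\|\chi x\|^2+\|\chi y\|^2
=2\langle\chi x,(\bar y\chi)z\rangle
-2\langle\chi y,(\bar x\chi)z\rangle.
$$
Now use
$2|\langle\xi,\eta\rangle|\leq\frac12\|\xi\|^2+2\|\eta\|^2$
on both terms. All the norms are finite because $\chi$ has compact
support, so
$$
\|\chi z\|^2+\tfrac12\|\chi x\|^2+\tfrac12\|\chi y\|^2
\leq2\|(\bar x\chi)z\|^2+2\|(\bar y\chi)z\|^2.
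$$
This implies \eqref{Caccioppoli}.
\end{proof}

\section{Vanishing of positive currents on lattice quotients}
\label{sec vanishing}

We first work on $D$ and then pass to the quotient.

\begin{proposition}\label{upstairs}
If $D$ is non-classical, then a closed positive $(1,1)$-current $T$
on $D$ that is invariant under a lattice $\Gamma\subset G_\R$ is zero.
\end{proposition}

\begin{proof}
Consider the complex subspace
$$
\mf l=\{u\in\mf g:\tau(u,w)=0\text{ for all }w\in\mf g\}.
$$
It is stable under conjugation because $T$ is real. It is a
subalgebra: for $u,v\in\mf l$, every term of \eqref{closed} other than
$\tau([u,v],w)$ vanishes. By Lemma~\ref{roots}(i), it suffices to show
that $\mf g_\beta\subset\mf l$ for each root $\beta$ of degree one.
Indeed, this gives $\mf l=\mf g$, that is, $T=0$.

Given $\beta$, choose $\gamma$ by Lemma~\ref{roots}(ii), and take
$x,y,z$ as in Proposition~\ref{estimate}. A left invariant Riemannian
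metric on $G_\R$ induces a complete metric on $Y$, in which $x$ and
$y$ have constant length. By completeness there are real functions
$\chi_j\in C_c^\infty(Y)$, eventually equal to $1$ on each compact
set, with $\sup|d\chi_j|\to0$; see
\cite[Chapter~VIII, Section~2]{Dem}. By Lemma~\ref{mass},
$\nu_z(Y)<\infty$. Therefore \eqref{Caccioppoli} gives
$$
\int_Y\chi_j^2\,d\nu_x
\leq4\bigl(|x|^2+|y|^2\bigr)\,\nu_z(Y)\,\sup|d\chi_j|^2
\longrightarrow0,
$$
and so $\nu_x=0$. By the Cauchy--Schwarz inequality,
$\langle f_1x,f_2u\rangle=0$ for all $u\in\mf n$ and all test
functions $f_1,f_2$. Thus $\tau(x,w)=0$ for $w\in\bar{\mf n}$. The
same holds for $w\in\mf n\oplus\mf v$ by \eqref{type}. Hence
$x\in\mf l$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $D$ is non-classical and that $\Gamma\subset G_\R$ is a
lattice. Then every closed positive $(1,1)$-current $\Theta$ on
$X=\Gamma\backslash D$ with local plurisubharmonic potentials is zero.
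In particular, both assertions of Theorem~\ref{intro main} hold.
\end{theorem}

\begin{proof}
Let $q:D\to X$ be the quotient map. Recall that $X$ is a normal
complex space. Near $q(m)$ it is the quotient of a neighborhood of $m$
by the finite stabilizer $\Gamma_m$, and its holomorphic functions are
the $\Gamma_m$-invariant ones \cite{Car}.

If $\varphi$ is a local potential of $\Theta$, then $\varphi\circ q$
is plurisubharmonic, and it is not identically $-\infty$ on any open
set because $q$ is open. Two potentials differ by a pluriharmonic
function on the regular part of $X$. The pullback of this function
extends pluriharmonically across $q^{-1}(X_{\mathrm{sing}})$, an
analytic set of codimension at least two. So the currents
$\sqrt{-1}\,\partial\bar\partial(\varphi\circ q)$ patch to a
$\Gamma$-invariant closed positive current on $D$. It is zero by
Proposition~\ref{upstairs}.

Near a point $m$ we therefore have
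$\varphi\circ q=\operatorname{Re}f$ with $f$ holomorphic. After
averaging over $\Gamma_m$, we may assume that $f$ descends to $X$.
Thus $\varphi$ is locally the real part of a holomorphic function, and
$\Theta=0$.

A K\"ahler current is nonzero, which gives
Theorem~\ref{intro main}(i). On a complex manifold every closed
positive $(1,1)$-current has local plurisubharmonic potentials, which
gives (ii).
\end{proof}

\section{Weights and further quotients}\label{sec further}

Although we did not use the conjecture of Green, Griffiths and Kerr,
proved in \cite[Proposition~0.2]{LS}, it follows at once from
Lemma~\ref{roots}. The same inequalities appear in Kwong's study of
balanced metrics by means of Vogan diagrams \cite{Kw}.

\begin{corollary}
Suppose that $D$ is non-classical. Let $\lambda$ be an element of the
real span of $\Delta$ that pairs nonnegatively with all compact
positive roots and nonpositively with all noncompact positive roots.
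Then $\lambda=0$.
\end{corollary}

\begin{proof}
For $\beta$ and $\gamma$ as in Lemma~\ref{roots}(ii), the root
$\beta+\gamma$ is compact and positive. Hence
$0\leq(\lambda,\beta+\gamma)\leq(\lambda,\beta)\leq0$. So $\lambda$ is
orthogonal to the roots of degree one, and these span by
Lemma~\ref{roots}(i).
\end{proof}

Next we weaken the hypothesis of finite volume. Give $G_\R$ a
Riemannian metric that is left invariant and right $K$-invariant. The
manifold $Y=\Gamma\backslash G_\R$ is \emph{parabolic} if there are
real functions $\chi_j\in C_c^\infty(Y)$, eventually equal to $1$ on
each compact set, with $\int_Y|d\chi_j|^2\,d\mu\to0$. A complete
manifold of at most quadratic volume growth is parabolic \cite{CY}.
This covers every normal subgroup $\Gamma$ of a cocompact lattice with
quotient $\mathbb Z$ or $\mathbb Z^2$.

\begin{corollary}
Proposition~\ref{upstairs} and Theorem~\ref{main} hold for every
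discrete subgroup $\Gamma$ such that $\Gamma\backslash G_\R$ is
parabolic.
\end{corollary}

\begin{proof}
Finite volume was used only to show that $\nu_x=0$. Since $K$ acts on
$Y$ by isometries, averaging over $K$ preserves the defining
properties of the $\chi_j$. We may thus assume that $\chi_j$, and
hence $|d\chi_j|^2$, is $K$-invariant. Then \eqref{Caccioppoli} and
Lemma~\ref{mass} give
$$
\int_Y\chi_j^2\,d\nu_x
\leq4c\bigl(|x|^2+|y|^2\bigr)\int_Y|d\chi_j|^2\,d\mu\longrightarrow0,
$$
so again $\nu_x=0$.
\end{proof}

\begin{remark}
Theorem~\ref{intro main}(i) holds for every lattice in a semisimple
group $G_\R$; the cocompact torsion-free case is
\cite[Remark~4.6]{LS}. Indeed, if $D$ is non-classical, the last
paragraph of the proof of Lemma~\ref{roots} shows that some simple
ideal of $\mf g$ has a root of degree at least two. The highest weight
argument in that ideal gives roots $\beta,\gamma$ of degree one whose
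sum is a root. Simplicity plays no role in Section~\ref{sec estimate},
so $\nu_x=0$ as before. But the pullback of a K\"ahler current is
strictly positive on the nonempty open set where $q$ is a local
biholomorphism, and so it would have $\nu_x\neq0$.
\end{remark}

\end{document}
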